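\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\qed}{\hfill\rule{3mm}{3mm}\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\rem}{\par\medskip\noindent{\bf Remark. }}
\newcommand{\wx}{\widetilde{x}}
\newcommand{\wy}{\widetilde{y}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dTL}{{\rm dTL}_f}

\begin{document}
\title{Integrable discretizations of the higher Toda flows:\\
the exact range of localizing changes of variables}
\author{Claude}
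\date{Autonomous unpublished manuscript}
\maketitle

{\small {\bf Abstract.} The factorization of $I+hf(T)$, $\deg f=n$, gives an
integrable but nonlocal discretization of the $n$th Toda flow. Suris found
changes of variables that make it local for $n=1,2$, and conjectured that they
exist for all $n$. In his examples both the old variables and their images
after one time step are local functions of the new variables. We prove that an
analytic change with this property, commuting with the shift by $p$ sites,
exists if and only if $n\le 2p+3$. Thus translation invariant changes exist
exactly for $n\le5$, and periodic ones exist for every flow. The changes we
construct keep the whole Toda hierarchy local. If one asks only for implicit
local equations of motion, the conjecture holds for all $n$, and no change of
variables is needed. We also show that for $n\ge3$ no nonzero combination of
the three local Toda brackets has a local pull--back, and we confirm the
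analogous conjecture of Suris for the second Volterra flow.}

\tableofcontents

\section{Introduction}

The subject of this paper is the locality of integrable time discretizations.
For a lattice system with a Lax equation $\dot T=[T,\pi_+(f(T))]$, the
factorization of $I+hf(T)$ produces a map with the same integrals and the same
Poisson brackets \cite{S1}, \cite{S3}. Each component of this map, however,
depends on arbitrarily distant sites.

In \cite{S1} Suris removed this defect for a long list of systems by {\it
localizing changes of variables}, found separately in each case. In the Toda
hierarchy he treated the first two flows, and he conjectured that all higher
flows have such changes too \cite[Sect.~9.4]{S1}. He also asked why the changes
exist, why the continuous flows stay local in the new variables, and why certain
combinations of Poisson brackets do.

The following work is closest to these questions.
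\begin{enumerate}
\item Kupershmidt \cite{K} found deformations of the Toda lattice with one and
two parameters. In \cite{S2} Suris described three successive modifications of
the Toda lattice and stressed that the Miura maps come in pairs. Composing
three such maps covers, in effect, the case $\deg f\le3$.
\item Lattice Miura maps are constructed systematically in \cite{Y1},
\cite{BI}, \cite{CI}. The last two papers use solutions of the linear problem
at fixed values of the spectral parameter, as we do. For scalar lattices there
are classification results \cite{Y2}, \cite{GY}. They include third
modifications of the Volterra lattice, which is itself a modification of the
Toda lattice. For the KdV equation the order of Miura maps is known to be
bounded \cite{DS}, \cite{I}.
\item Tsuchida \cite{T} obtained local discretizations in the {\it original}
variables for the basic flows of several hierarchies, including the Toda one.
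He expressed the auxiliary variables through the fields on two time levels.
\item Whether an underdetermined system can be parametrized by free functions
is a question going back to Hilbert \cite{H}, known in control theory as
flatness. The usual obstruction comes from varying the highest derivatives of
the free functions \cite{Sl}, \cite{Rou}. Our nonexistence proof starts from a
lattice version of this idea.
\end{enumerate}
We know of no earlier result, positive or negative, on localizing changes for
$\deg f\ge5$. Here we solve the existence problem for the whole Toda hierarchy.

Sect.~\ref{problem} states the problem and the main theorem.
Sects.~\ref{fact} and \ref{frac} show that a half of the lattice influences the
rest of the discretization through exactly $n=\deg f$ numbers. This gives local
equations in the original variables (Sect.~\ref{orig}) and a uniform
construction of localizing changes (Sect.~\ref{exist}). In Sect.~\ref{nonexist}
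we prove that the construction is optimal. Poisson brackets are treated in
Sect.~\ref{ham}.

\section{The problem of localization}\label{problem}

\subsection{Equations of motion and discretization}

We arrange the Flaschka variables in one sequence,
\[
x_{2k-1}=b_k,\qquad x_{2k}=a_k,\qquad k\in\Z,
\]
and call the $x_l$ {\it letters}. Each site $k$ carries two letters. The phase
space is the union of the convex open sets
\[
Q_R=\{x\in\ell^\infty(\Z):\ \sup|x_l|<R,\ \ \inf a_k>1/R\},\qquad R>1.
\]
It contains the periodic lattices of all sizes. The Lax matrix is
\[
T=\sum_k\big(a_kE_{k,k+1}+b_kE_{kk}+E_{k+1,k}\big).
\]
Let $f$ be a real monic polynomial of degree $n\ge1$ with $f(0)=0$, and let
$\pi_+$ denote the lower triangular part, diagonal included. The flow
$\dot T=[T,\pi_+(f(T))]$ reads
\begin{equation}\label{flow}
\dot a_k=a_k\big(f(T)_{k+1,k+1}-f(T)_{kk}\big),\qquad
\dot b_k=f(T)_{k,k+1}-f(T)_{k-1,k},
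\end{equation}
or briefly $\dot x_l=\phi_l(x)$. Put $F(\mu)=1+hf(\mu)$. The discretization
$\dTL:x\mapsto\wx$ is defined by
\begin{equation}\label{map}
F(T)=B_+B_-,\qquad \wT=B_+^{-1}TB_+=B_-TB_-^{-1},
\end{equation}
where $B_+$ is lower triangular, $B_-$ is upper triangular with unit diagonal,
and both are close to $I$.

We use the following convention. A function of $h$ and of finitely or
infinitely many letters is {\it regular} if for every $R$ there is $\delta>0$
such that it is holomorphic and bounded for $|h|<\delta$ and for complex
letters within distance $\delta$ of $Q_R$. For a family indexed by the lattice,
$\delta$ and the bound must be uniform. The symbol $O(h)$ means $h$ times a
regular function. By the Cauchy estimates and the contraction principle, maps
of the form ${\rm id}+O(h)$ can be composed, are injective on $Q_R$ for small
$h$, and have inverses of the same form. Further letters may enter as
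parameters. {\it All statements below are meant for arbitrary $R$ and real $h$
with $0<|h|<h_0(R,f)$.} We do not record the enlargements of $R$ needed in
compositions.

\subsection{Two notions of localization}

The formal requirement of \cite[Sect.~6]{S1} is a local change $x=y+O(h)$ after
which the map is described by implicit equations
\begin{equation}\label{weak}
\wy_l=y_l+h\Psi_l(y,\wy;h)
\end{equation}
with the same range of interaction as the flow. We call such a change {\it
weakly localizing}. All the changes found in \cite{S1} have a stronger
property, which is made explicit in \cite[Sect.~1.2]{S2}: the equations take
the form
\begin{equation}\label{strong}
M(\wy)=\wM(y),
\end{equation}
where $x=M(y)$ is the change itself and $\wM$ is a second local map.

\medskip\noindent{\bf Definition.} Let $\cD\subset\ell^\infty(\Z)$ be convex
and open. A map $M$ on $\cD$ is {\it local} if, for some $r$, each $M_l(y)$ is
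a real analytic function of $y_{l-r},\dots,y_{l+r}$. A map $M:\cD\to Q_R$ is
{\it strongly localizing} if $M$ and $\wM=\dTL\circ M$ are both local and
$M(\cD)$ has interior points. It has {\it period} $p$ if the shift by $p$ sites
($2p$ letters) preserves $\cD$ and commutes with $M$.

\begin{theorem}\label{main}
Let $n=\deg f$ and $p\ge1$.
\begin{itemize}
\item[\rm a)] For every $n$ the identity map is weakly localizing.
\item[\rm b)] If $n\le2p+3$, there is a strongly localizing change of variables
$x=y+O(h)$ of period $p$. It pulls every flow of the Toda hierarchy back to a
local flow.
\item[\rm c)] If $n>2p+3$, there is no strongly localizing map of period $p$.
\end{itemize}
In particular, translation invariant strongly localizing changes exist if and
only if $n\le5$.
\end{theorem}

\rem Part c) holds for each fixed small $h$ and for any range $r$. It does not
assume that $M$ is invertible or close to the identity. Parts a), b), c) are
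proved in Sects.~\ref{orig}, \ref{exist}, \ref{nonexist}, respectively.

\section{Properties of the factorization}\label{fact}

We work in the Banach algebra of doubly infinite matrices with the norm
$\|A\|=\sum_i\sup_k|A_{k+i,k}|$. With $B_+=I+L$ and $B_-=I+U$, the
factorization in (\ref{map}) becomes
\begin{equation}\label{LU}
L+U=hf(T)-LU.
\end{equation}
It has a unique small solution, obtained by iteration from $L=U=0$. In
particular $\wx=x+h\phi(x)+O(h^2)$.

\begin{lemma}\label{causal}
\begin{itemize}
\item[\rm a)] $(B_+)_{ik}=0$ for $i>k+n$, and $(B_+)_{k+n,k}=h$.
\item[\rm b)] The entry $(B_\pm)_{ik}$ depends only on the $x_j$ with
$j\le i+k+n-2$. As a function of $\wx$, it depends only on the $\wx_j$ with
$j\ge i+k-n$.
\item[\rm c)] The letter $\wx_l$ depends only on the $x_j$ with $j\le l+n$, and
is strictly monotone in $x_{l+n}$. Under the inverse map, $x_{l+n}$ depends
only on the $\wx_j$ with $j\ge l$, and is strictly monotone in $\wx_l$.
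\end{itemize}
\end{lemma}
\pf The entry $(T^n)_{ik}$ is a sum over paths of $n$ steps from $i$ to $k$. A
step from $r$ to $r'$ has weight $1$ if $r'=r-1$, and weight $x_{r+r'-1}$ if
$r'\in\{r,r+1\}$. For the $t$th step, $r\le i+t-1$ and $r'\le k+n-t$. So
$f(T)_{ik}$ contains only letters of index at most $i+k+n-2$. For
$k\in\{i,i+1\}$ this index is reached by exactly one path, which rises before
the step in question and falls after it. Hence, by (\ref{flow}),
$\partial\phi_l/\partial x_{l+n}$ is a (possibly empty) product of $a$'s, and
it is bounded below on $Q_R$ by a positive constant.

We have $(LU)_{ik}=\sum L_{ir}U_{rk}$, summed over $r\le i$, $r<k$. Therefore
the iteration of (\ref{LU}) preserves a) and the first half of b). Put
$\beta_k=(B_+)_{kk}$. Comparing entries in $B_+\wT=TB_+$ and $\wT B_-=B_-T$
gives
\begin{gather}
\widetilde a_k=a_k\beta_{k+1}/\beta_k,\qquad
h\widetilde b_k=hb_{k+n}+(B_+)_{k+n-1,k}-(B_+)_{k+n,k+1},\label{viaB}\\
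\widetilde b_k=b_k+(B_-)_{k,k+1}-(B_-)_{k-1,k}.\notag
\end{gather}
The first and third formulas show that $\wx_l$ depends only on the $x_j$ with
$j\le l+n$. Monotonicity follows from
$\partial\wx_l/\partial x_{l+n}=h\,\partial\phi_l/\partial x_{l+n}+O(h^2)$.

Finally, the operation $(A^\dagger)_{ik}=A_{1-k,1-i}$ reverses products,
preserves both kinds of triangularity, and acts on Lax matrices by
$x_j\mapsto x_{-j}$. From $F(\wT)=B_-B_+$ we get
$F(\wT^\dagger)=B_+^\dagger B_-^\dagger$, so $\dTL$ sends $\wT^\dagger$ to
$T^\dagger$. This gives the second halves of b) and c). \qed

\section{Continued fractions and truncations}\label{frac}

\subsection{States}

A {\it chain} $X$ is a sequence of letters, bounded as in $Q_R$, indexed either
by all $l\in\Z$ or by $l>c$ for some $c$. Define functions $m_j(z)$ by
\begin{equation}\label{m}
m_j=X_j+zm_{j-1}\quad(j\ {\rm odd}),\qquad
m_j=\frac{X_j}{1-zm_{j-1}}\quad(j\ {\rm even}),
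\end{equation}
with $m_c=0$ in the half--infinite case. For $|z|\le1/(8R)$ both right--hand
sides are contractions of the disc $|m|\le2R$. So in the doubly infinite case
there is a unique solution in this disc. In both cases $m_j$ is holomorphic in
$z$ and depends only on the $X_l$ with $l\le j$.

Put $\mu=1/z$, and let $v_j=\mu-m_j$ for odd $j$ and $v_j=zm_j$ for even $j$.
Then
\begin{equation}\label{v}
v_j=\mu-X_j-v_{j-1}\quad(j\ {\rm odd}),\qquad
v_j=X_j/v_{j-1}\quad(j\ {\rm even}).
\end{equation}
We have $|v_j|\ge6R$ for odd $j$, and $0<|v_j|\le1/4$ for even $j$ in the
index range of the chain.

The polynomial $F^*(z)=z^nF(1/z)=z^n+h(1+\dots)$ is monic of degree $n$. It has
$n$ simple roots $z_i$, asymptotic to the $n$th roots of $-h$. So
$\mu_i=1/z_i$ are the roots of $F$. The {\it state} $\sigma_j(X)$ is the real
polynomial of degree less than $n$ that agrees with $m_j$ at $z_1,\dots,z_n$.
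It carries the same information as $v_j(\mu_1),\dots,v_j(\mu_n)$. Hermite's
formula
\[
\sigma_j(z)=\frac1{2\pi i}\oint_{|\zeta|=1/(8R)}
\frac{F^*(\zeta)-F^*(z)}{\zeta-z}\,\frac{m_j(\zeta)}{F^*(\zeta)}\,d\zeta
\]
shows that $\sigma_j$ is regular, and that at $h=0$ it is the Taylor polynomial
of $m_j$.

By induction on $i$, the coefficient of $z^i$ in $m_j$ equals $X_{j-i}$ times
the product of the even--indexed letters among $X_{j-i+1},\dots,X_j$, plus a
polynomial in $X_{j-i+1},\dots,X_j$. Hence the map $\tau$ from
$(X_{j-n+1},\dots,X_j)$ to the first $n$ Taylor coefficients is triangular and
invertible. For every chain containing these letters,
\begin{equation}\label{tau}
\tau^{-1}(\sigma_j(X))=(X_{j-n+1},\dots,X_j)+O(h).
\end{equation}
In particular, when the earlier letters are fixed, the last $n$ letters are
coordinates on the set of states.

\medskip\noindent{\bf Definition.} Let $X$ be a chain defined at least for
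$l>c$. Its {\it truncation} $X^{(c)}$ is the chain indexed by $l>c$ such that
\[
X^{(c)}_l=X_l\quad(l>c+n),\qquad\sigma_{c+n}(X^{(c)})=\sigma_{c+n}(X).
\]

So we discard all letters up to $c$ and compensate by adjusting the next $n$.
By (\ref{tau}) the truncation exists, is unique, and satisfies
$X^{(c)}_l=X_l+O(h)$. The adjusted letters depend only on the $X_l$ with
$l\le c+n$. The chains $X$ and $X^{(c)}$ have the same states for all
$j\ge c+n$, so
\begin{equation}\label{semi}
(X^{(c)})^{(c')}=X^{(c')}\qquad(c'\ge c).
\end{equation}

\subsection{States and the discretization}

\begin{theorem}\label{state}
Let $x,x'\in Q_R$ satisfy $x_l=x'_l$ for $l>j$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $\sigma_j(x)=\sigma_j(x')$;
\item[\rm(ii)] $\wx_l=\wx'_l$ for all sufficiently large $l$;
\item[\rm(iii)] $\wx_l=\wx'_l$ for all $l>j-n$.
\end{itemize}
\end{theorem}
\pf We begin with a version of Christoffel's formula \cite[Sect.~2.5]{Sz}.
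Define row vectors $\psi^i$, up to a factor, by
$\psi^i_{k+1}/\psi^i_k=v_{2k-1}(\mu_i)$. By (\ref{v}), $\psi^iT=\mu_i\psi^i$.
So $\eta=\psi^iB_+$ satisfies $\eta B_-=F(\mu_i)\psi^i=0$, that is,
$\eta_k=-\sum_{r<k}\eta_rU_{rk}$. Since $|v_{2k-1}|>1$, the vector $\eta$ is
bounded on every left half--line. Since $\|U\|<1$, it vanishes. Thus
\begin{equation}\label{chr}
\sum_{r=0}^{n-1}\psi^i_{k+r}(B_+)_{k+r,k}+h\psi^i_{k+n}=0,\qquad
1\le i\le n,\quad k\in\Z.
\end{equation}
The germs of $\psi^1,\dots,\psi^n$ at $+\infty$ are nonzero eigenvectors of $T$
with different eigenvalues, so they are linearly independent. Hence on every
right half--line they form a basis of solutions of the recurrence (\ref{chr}).
It follows that $\det(\psi^i_{k+r})_{1\le i\le n,\,0\le r<n}\ne0$, and that
(\ref{chr}) determines the $k$th column of $B_+$.

(i)$\Rightarrow$(ii). The states agree at all positions from $j$ on. So the
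vectors $\psi^i$ and $\psi'^{\,i}$ are proportional for large $k$, and the
$k$th columns of $B_+$ and $B'_+$ agree for large $k$. Now apply (\ref{viaB}).

(ii)$\Rightarrow$(i). By Lemma \ref{causal} b), the $k$th columns of $B_+$ and
$B'_+$ agree for large $k$. So the germ of $\psi'^{\,i}$ is a linear
combination of those of $\psi^1,\dots,\psi^n$. It is an eigenvector of $T$ with
eigenvalue $\mu_i$, hence proportional to $\psi^i$. Thus the states agree far
to the right. Running (\ref{v}) backwards down to $j$ gives (i).

(ii)$\Rightarrow$(iii). If $\wx\ne\wx'$, let $l$ be the largest index with
$\wx_l\ne\wx'_l$. By Lemma \ref{causal} c), $x_{l+n}\ne x'_{l+n}$. Hence
$l+n\le j$. The converse is obvious. \qed

\begin{corollary}\label{theta}
For $l>c$ there is a regular function $\Theta_{c,l}=\Theta_{c+2,l+2}$ with
\begin{equation}\label{Theta}
\wx_l=x^{(c)}_l+h\,\Theta_{c,l}\big(x^{(c)}_{c+1},\dots,x^{(c)}_{l+n};h\big).
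\end{equation}
\end{corollary}
\pf Let $x'$ have the letters $a=1$, $b=0$ at all positions up to $c$, and let
it agree with $x$ beyond $c+n$. By (\ref{tau}), its remaining $n$ letters can
be chosen so that $\sigma_{c+n}(x')=\sigma_{c+n}(x^{(c)})$. They have the form
$x'_j=x^{(c)}_j+O(h)$ and are functions of
$x^{(c)}_{c+1},\dots,x^{(c)}_{c+n}$. By Theorem \ref{state}, $\wx_l=\wx'_l$ for
$l>c$. It remains to apply Lemma \ref{causal} c) to $x'$. \qed

\section{Local equations of motion in the original variables}\label{orig}

\begin{theorem}\label{identity}
\begin{itemize}
\item[\rm a)] The letters $x^{(c)}_{c+1},\dots,x^{(c)}_{c+n}$ are regular
functions of $\wx_{c+1},\dots,\wx_{c+n}$, $x_{c+n+1},\dots,x_{c+2n}$ and $h$.
\item[\rm b)] The map $\dTL$ is equivalent to equations
\begin{equation}\label{origeq}
\wx_l=x_l+h\,\Psi_l(\wx_{l-n},\dots,\wx_{l-1},x_l,\dots,x_{l+n};h),
\end{equation}
where $\Psi_l=\Psi_{l+2}$ is regular and
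$\Psi_l(x_{l-n},\dots,x_{l+n};0)=\phi_l(x)$.
\end{itemize}
\end{theorem}

\rem These equations have exactly the range of the flow (\ref{flow}). They also
have the triangular structure observed in the examples of \cite{S1}: new values
enter from the left and old values from the right. This proves Theorem
\ref{main} a).

\medskip
\pf Take (\ref{Theta}) for $l=c+1,\dots,c+n$. These equations define a map of
the form ${\rm id}+O(h)$ from $(x^{(c)}_{c+1},\dots,x^{(c)}_{c+n})$ to
$(\wx_{c+1},\dots,\wx_{c+n})$, with parameters $x_{c+n+1},\dots,x_{c+2n}$.
Inverting it gives a).

Substitute the result in (\ref{Theta}) with $l=c+n+1$, where $x^{(c)}_l=x_l$.
This gives (\ref{origeq}). Dividing $\wx_l-x_l$ by $h$ and letting $h\to0$
gives the value of $\Psi_l$ at $h=0$. For given $x$, the right--hand side of
(\ref{origeq}) is a contraction in $\wx$. So (\ref{origeq}) determines $\wx$.
\qed

\section{Localizing changes of variables}\label{exist}

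\subsection{Construction}

A priori the adjusted letters of $X^{(c)}$ depend on all $X_j$ with $j\le c+n$.
The following lemma gains three letters. It is the source of the number $3$ in
Theorem \ref{main}.

\begin{lemma}\label{three}
The letter $X^{(c)}_l$ depends only on the $X_j$ with $j\le\max(l,\,c+n-3)$.
\end{lemma}
\pf Put $j=c+n$. The claim is clear for $l\ge j$. It suffices to show, for
$r\in\{1,2,3\}$ with $r<n$, that the letters $X^{(c)}_l$ with $l\le j-r$ do not
depend on $X_{j-r+1},\dots,X_j$.

The last $r$ steps of (\ref{v}) can be written as follows. For odd $j$,
\[
\begin{array}{lll}
r=1:& m_j=X_j+w,& w=v_{j-1};\\
r=2:& m_j=X_j+X_{j-1}w,& w=1/v_{j-2};\\
r=3:& m_j=X_j+X_{j-1}/(w-X_{j-2}),& w=\mu-v_{j-3}.
\end{array}
\]
For even $j$,
\[
\begin{array}{lll}
r=1:& 1/v_j=w/X_j,& w=v_{j-1};\\
r=2:& 1/v_j=(w-X_{j-1})/X_j,& w=\mu-v_{j-2};\\
r=3:& 1/v_j=(\mu-X_{j-1}-X_{j-2}w)/X_j,& w=1/v_{j-3}.
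\end{array}
\]
In each line the right--hand side is $\gamma(w)$, where $\gamma$ belongs to an
$r$--dimensional Lie group acting on functions of $\mu$. The last $r$ letters
are local coordinates on this group. For odd $j$ the groups are the
translations, the affine group and $PGL_2$. For even $j$ they are the
dilations, the affine group and the group of maps
$w\mapsto\lambda_1w+\lambda_2+\lambda_3\mu$, $\lambda_1\ne0$.

The truncation is defined by the condition $\gamma(w)=\gamma^{(c)}(w^{(c)})$ at
$\mu_1,\dots,\mu_n$, where the superscript refers to $X^{(c)}$. A small change
of $X_{j-r+1},\dots,X_j$ replaces $\gamma$ by $\gamma_0\gamma$, with $\gamma_0$
near the unit. The condition is restored by replacing $\gamma^{(c)}$ by
$\gamma_0\gamma^{(c)}$, which changes only
$X^{(c)}_{j-r+1},\dots,X^{(c)}_j$. By uniqueness, the result is the new
truncation. So the earlier letters of $X^{(c)}$ are locally constant in
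$X_{j-r+1},\dots,X_j$, and by convexity they are constant. \qed

Fix an integer $d\ge1$ and cut $\Z$ into {\it blocks} $(c,c+d]$, $c\in d\Z$.
The new variables in a block are the first $d$ letters of the truncation that
begins there:
\begin{equation}\label{y}
y_l=x^{(c)}_l,\qquad c\in d\Z,\quad c<l\le c+d.
\end{equation}
Since $y=x+O(h)$, this has an inverse $x=M(y)=y+O(h)$, which is an open map.

\begin{theorem}\label{construct}
If $d\ge n-3$, then $M$ is strongly localizing. More precisely, $x_l$ is a
regular function of the $y$'s in the blocks that meet $[l-n,l]$, and $\wx_l$ is
a regular function of the $y$'s in the blocks that meet $[l,l+n]$.
\end{theorem}

\rem For $d=2p$ the map $M$ has period $p$. For $n\le5$ we may take $d=2$, so
that the blocks are the sites. At the site $k$, equation (\ref{strong}) then
contains $\wy$ only at the sites $k-\lceil n/2\rceil,\dots,k$, and $y$ only at
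the sites $k,\dots,k+\lceil n/2\rceil$. This is the range of the flow, as
required in \cite{S1}.

\medskip
\pf Let $c<e$ be multiples of $d$. Take $l\in(c,e]$, lying in the block
$(c',c'+d]$. By (\ref{semi}), $y_l=(x^{(c)})^{(c')}_l$. By Lemma \ref{three},
this depends only on the $x^{(c)}_j$ with
\[
j\le\max(l,\,c'+n-3)\le c'+d\le e.
\]
So we have a map of finitely many variables,
\[
(x^{(c)}_{c+1},\dots,x^{(c)}_e)\mapsto(y_{c+1},\dots,y_e),
\]
of the form ${\rm id}+O(h)$. Inverting it, we find that
$x^{(c)}_{c+1},\dots,x^{(c)}_e$ are regular functions of $y_{c+1},\dots,y_e$.

If $(c,e]$ is the union of the blocks that meet $[l-n,l]$, then $l>c+n$ and
$x_l=x^{(c)}_l$. If it is the union of the blocks that meet $[l,l+n]$, then
(\ref{Theta}) expresses $\wx_l$ through $x^{(c)}_{c+1},\dots,x^{(c)}_e$. \qed

\begin{theorem}\label{flows}
The pull--back of every flow of the Toda hierarchy under the change of Theorem
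\ref{construct} is local.
\end{theorem}
\pf By (\ref{y}) and Theorem \ref{identity} a), $y_l$ is a regular function of
boundedly many letters of $x$ and $\wx$ near $l$. Every flow of the hierarchy
commutes with $\dTL$. This is \cite[Theorems 4.1, 4.2]{S1}, whose proofs apply
verbatim in our Banach algebra. So $x$ and $\wx$ obey the same local
differential equation, and $\dot y_l$ is a local function of $x$ and $\wx$.
Both of these are local in $y$. \qed

Taking $d=2p$ in the last two theorems proves Theorem \ref{main} b). For $n=5$,
the pull--back of the first flow is a translation invariant local deformation
of the Toda lattice. Its parameters are the five coefficients of $hf$.

\subsection{Examples}

Let $d=1$, which is allowed for $n\le4$, and write $y_{2k-1}=\bb_k$,
$y_{2k}=\ba_k$.

For $f=\mu$ we have $y_j=m_j(-h)$, and (\ref{m}) becomes
\[
a_k=\ba_k(1+h\bb_k),\qquad b_k=\bb_k+h\ba_{k-1}.
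\]
For $f=\mu^2$ the states are $\sigma_{2k}=\ba_k(1+z\bb_k)$ and
$\sigma_{2k+1}=\bb_{k+1}(1+h\ba_k)+z\ba_k$. Reducing (\ref{m}) modulo $z^2+h$
gives
\[
a_k=\ba_k(1+h\ba_{k-1})(1+h\bb_k^2),\qquad
b_k=\bb_k(1+h\ba_{k-1})+h\ba_{k-1}\bb_{k-1}.
\]
These are the two changes of \cite[Sects.~8.4, 9.4]{S1}. So Suris's variables
are the first letters of the truncations.

In general the components of $M$ are algebraic functions, because the
truncation of a half--infinite chain is defined by algebraic equations. For
$f=\mu^4$, let $\xi_k$ and $\eta_k$ be the second letters of the truncations
that begin with $\bb_k$ and with $\ba_k$. The two cases $r=3$ in the proof of
Lemma \ref{three} give two conditions at the four roots of $F$. The functions
$\mu-\xi_k/(\mu-\bb_k)$ and $\mu-\ba_k/\mu$ have values with the same
cross--ratio, and the functions $1$, $\mu$, $(\mu-\bb_{k+1})^{-1}$,
$(\mu-\eta_k-\ba_k/\mu)^{-1}$ are linearly dependent. These conditions are
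quadratic in $\xi_k$ and $\eta_k$:
\begin{gather*}
\frac{1+h\bb_k^4}{\xi_k}+h\xi_k+2h\bb_k^2=\frac1{\ba_k}+h\ba_k,\\
\eta_k(1-h\ba_k^2)=\bb_{k+1}\big(1+h\ba_k^2+h\ba_k\eta_k^2\big).
\end{gather*}

\section{Nonexistence of localizing changes of variables}\label{nonexist}

Let $M$ be strongly localizing. If $M$ depends on $y_\alpha$, denote by
$\alpha_-$ and $\alpha_+$ the smallest and the largest $l$ with
$\partial M_l/\partial y_\alpha\not\equiv0$.

\begin{theorem}\label{gap}
For any two such indices $\alpha,\beta$, equal or not, the number
$N=\alpha_+-\beta_-+1$ does not satisfy $4\le N\le n-1$.
\end{theorem}

\rem This implies Theorem \ref{main} c). If $M$ has period $p$, then
$(\alpha+2pk)_-=\alpha_-+2pk$. As $\beta$ runs over $\alpha+2p\Z$, the number
$N$ runs over a residue class modulo $2p$. So it takes a value in $[4,2p+3]$,
which is forbidden if $n>2p+3$.

\medskip
The idea of the proof is as follows. Consider the $N$ letters from $\beta_-$ to
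$\alpha_+$. The state before them does not depend on $y_\beta$, and the state
after them does not depend on $y_\alpha$. So we obtain two curves of states
such that every point of the first is joined to every point of the second in
$N$ steps. We show that such a configuration is necessarily degenerate.

Until Sect.~\ref{end} the argument is algebraic. The numbers
$\mu_1,\dots,\mu_n\in\C$ are distinct, and $4\le N\le n-1$.

\subsection{Transfer matrices}

Consider $N$ consecutive steps of (\ref{v}), leading from $v_{\rm in}$ to
$v_{\rm out}$. Let $t=(t_1,\dots,t_N)$ be their letters, which are complex, the
$a$'s being nonzero. Put $\epsilon=1$ if the first letter is an $a$, and
$\epsilon=0$ if it is a $b$. Define $\epsilon'$ in the same way for the last
letter. Set
\begin{equation}\label{w}
w=\begin{cases}v_{\rm in},&\epsilon=1,\\ \mu-v_{\rm in},&\epsilon=0,\end{cases}
\qquad
w'=\begin{cases}v_{\rm out},&\epsilon'=1,\\ \mu-v_{\rm out},&\epsilon'=0.
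\end{cases}
\end{equation}
Let $q$ be the number of $b$'s among $t_2,\dots,t_{N-1}$. Then
\begin{equation}\label{q}
N=2q+3-\epsilon-\epsilon',\qquad 2q+1\le N<n.
\end{equation}
Since $N\ge4$, we have $q\ge1$, and $q\ge2$ if $\epsilon=\epsilon'=1$.

\begin{lemma}\label{degrees}
We have $w'=(g_{11}w+g_{12})/(g_{21}w+g_{22})$, where $g=g^t$ is a matrix
polynomial in $\mu$ and $t$. Its determinant is nonzero and independent of
$\mu$. Up to terms of lower degree in $\mu$ in each entry,
\begin{equation}\label{top}
g^t=\begin{pmatrix}
t_N\,\mu^{q-\epsilon'}&-t_1t_N\,\mu^{q-\epsilon-\epsilon'}\\
\mu^q&-t_1\,\mu^{q-\epsilon}\end{pmatrix}.
\end{equation}
\end{lemma}
\pf Let $a^{(1)},b^{(1)},\dots,b^{(q)},a^{(q+1)}$ be the letters from the first
$a$ to the last one. The corresponding steps have the matrix
\[
\begin{pmatrix}0&a^{(q+1)}\\1&0\end{pmatrix}
\begin{pmatrix}\mu-b^{(q)}&-a^{(q)}\\1&0\end{pmatrix}\cdots
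\begin{pmatrix}\mu-b^{(1)}&-a^{(1)}\\1&0\end{pmatrix}.
\]
By induction on $q$ its leading terms are
\[
\begin{pmatrix}a^{(q+1)}\mu^{q-1}&-a^{(1)}a^{(q+1)}\mu^{q-2}\\
\mu^q&-a^{(1)}\mu^{q-1}\end{pmatrix},
\]
except that the upper right entry is zero for $q=1$. If $\epsilon=0$, multiply
on the right by $\left(\begin{smallmatrix}1&-t_1\\0&1\end{smallmatrix}\right)$.
If $\epsilon'=0$, multiply on the left by
$\left(\begin{smallmatrix}1&t_N\\0&1\end{smallmatrix}\right)$. In all four
cases we get (\ref{top}). \qed

Consider the projective space of all nonzero matrix polynomials $g$ whose
entries have degrees at most those in (\ref{top}). Let $\cV$ be its closed
subset on which $\det g$ is independent of $\mu$, the value $0$ being allowed.
For $w,w'\in\C^n$ we say that $g\in\cV$ {\it joins} $w$ to $w'$ if
\begin{equation}\label{join}
g_{11}(\mu_i)w_i+g_{12}(\mu_i)=w'_i\big(g_{21}(\mu_i)w_i+g_{22}(\mu_i)\big),
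\qquad1\le i\le n.
\end{equation}

Let $\cU$ be the set of $w\in\C^n$ with the following property. For all
$d_1,d_2\ge-1$ and all polynomials $P_1,P_2$ of degrees at most $d_1,d_2$, not
both zero, the equation $P_1(\mu_i)w_i+P_2(\mu_i)=0$ holds for at most
$d_1+d_2+1$ indices $i$. This says that finitely many determinants, of sizes
$d_1+d_2+2\le n$, do not vanish. Each of them is a nonzero polynomial in $w$.
Indeed, if $w_i=1$ in $d_1+1$ of its rows and $w_i=0$ in the others, it is up
to sign a product of two Vandermonde determinants. So $\cU$ is nonempty and
Zariski open.

\begin{lemma}\label{finite}
Let $w,w'\in\cU$, and select at least $N$ of the equations (\ref{join}). Then
they have only finitely many solutions $g\in\cV$, and all of these have
$\det g\ne0$.
\end{lemma}
\pf Suppose that a solution has $\det g=0$. Then $g$ is the product of a
polynomial column $(C_1,C_2)^{\top}$ and a polynomial row $(D_1,D_2)$. Put
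\[
k=\max(\deg C_1+\epsilon',\,\deg C_2),\qquad
k'=\max(\deg D_1,\,\deg D_2+\epsilon).
\]
The degree bounds give $k+k'\le q$. Equation (\ref{join}) becomes
\[
\big(C_1(\mu_i)-w'_iC_2(\mu_i)\big)\big(D_1(\mu_i)w_i+D_2(\mu_i)\big)=0.
\]
The first factor vanishes for at most $2k-\epsilon'+1$ indices, and the second
for at most $2k'-\epsilon+1$. By (\ref{q}) the sum of these numbers is at most
$N-1$, a contradiction.

So the set of solutions is a projective variety that misses the hypersurface
$\det g(0)=0$. Such a variety is finite. \qed

Let $\cP$ be the set of pairs $(t,w)$, $w\in\cU$, for which $g^t$ joins $w$ to
some $w'\in\cU$. This $w'$ is unique. For fixed $t$ the map $w\mapsto w'$ is
birational, so $\cP$ is a nonempty Zariski open subset of $\C^{N+n}$.

Let $Y(\omega;\mu)=Y_2\omega^2+Y_1\omega+Y_0$, with coefficients polynomial in
$\mu$. We regard it as the vector field $Y\partial_\omega$. If $\Phi(\omega)$
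is the M\"obius map with matrix $g$, the push--forward $g_*Y$ is defined by
$(g_*Y)(\Phi(\omega))=\Phi_\omega(\omega)Y(\omega)$. When $\det g$ is a nonzero
constant, $g_*Y$ has the same form as $Y$.

\begin{lemma}\label{generic}
There is a nonempty Zariski open set $\cP^0\subset\cP$ such that for
$(t,w)\in\cP^0$ the following hold.
\begin{itemize}
\item[\rm a)] $g^t$ is the only point of $\cV$ that joins $w$ to $w'$.
\item[\rm b)] If the coefficients of $Y$ and of $g^t_*Y$ have degrees at most
$2q$, and $Y(w_i;\mu_i)=Y_\omega(w_i;\mu_i)=0$ for all $i$, then $Y=0$.
\end{itemize}
\end{lemma}
\pf a) The set where a) fails is constructible and defined over
$K=\mathbb{Q}(\mu_1,\dots,\mu_n)$. So it suffices to prove a) when the
coordinates of $(t,w)$ are algebraically independent over $K$.

Let $g$ join $w$ to $w'$, and fix $i$. The $n-1\ge N$ equations (\ref{join})
other than the $i$th have coefficients in $K_i=K(t,\,w_l:l\ne i)$. By Lemma
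\ref{finite} they have finitely many solutions, so the point $g$ is algebraic
over $K_i$. The $i$th equation says that the M\"obius maps $g(\mu_i)$ and
$g^t(\mu_i)$ agree at $w_i$. Since $w_i$ is transcendental over $K_i$, these
maps coincide.

Thus $H={\rm adj}(g^t)\,g$ is a scalar matrix at each of $\mu_1,\dots,\mu_n$.
Its entries have degree at most $2q<n$, so $H$ is scalar for all $\mu$. Its
determinant is constant, so $H$ is constant, and $g=g^t$ in $\cV$.

b) The conditions form a homogeneous linear system for the coefficients of $Y$,
depending regularly on $(t,w)$. It suffices to find one $w\in\C^n$, not
necessarily in $\cU$, for which the system has only the zero solution.

Take $w_i=\mu_i$. Then $2\mu Y_2+Y_1$ and $\mu Y_1+2Y_0$ have $n$ zeros and
degree at most $2q+1<n$. So they vanish, and $Y=Y_2\,(\omega-\mu)^2$. With
$g=g^t$ we get
\[
(g_*Y)(\omega)=\frac{Y_2}{\det g}
\Big((g_{22}+\mu g_{21})\,\omega-(g_{12}+\mu g_{11})\Big)^2.
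\]
By (\ref{top}), $\deg(g_{22}+\mu g_{21})=q+1$. If $Y_2\ne0$, the coefficient of
$\omega^2$ has degree at least $2q+2$, which is excluded. \qed

\subsection{Products of curves}

We use two standard facts about irreducible complex varieties. A finite
birational morphism onto a smooth variety is an isomorphism. A regular function
without zeros on a product $Z\times Z'$ is the product of such functions on $Z$
and on $Z'$ (Rosenlicht's lemma \cite{Ros}).

\begin{theorem}\label{product}
Let $t(s,s')$, $w(s)$, $w'(s')$ be analytic on an open rectangle in $\R^2$.
Suppose that $(t(s,s'),w(s))\in\cP^0$ and that $g^{t(s,s')}$ joins $w(s)$ to
$w'(s')$. Then
\[
\frac{\partial t_N}{\partial s}\cdot\frac{\partial t_1}{\partial s'}=0.
\]
\end{theorem}
\pf {\it Step 1: the multipliers separate.} Let $Z$ and $Z'$ be the Zariski
closures in $\cU$ of the curves $w(s)$ and $w'(s')$. Let $S$ be the closure in
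$Z\times Z'\times\cV$ of the set of points $(w(s),w'(s'),g^{t(s,s')})$. By
analyticity all three are irreducible. Equations (\ref{join}) hold on $S$.

The projection $S\to Z\times Z'$ is proper, since $\cV$ is projective. Its
fibres are finite by Lemma \ref{finite}, so it is a finite morphism. The pairs
$(w(s),w'(s'))$ are Zariski dense in $Z\times Z'$. Over each of them the fibre
is exactly one point, by Lemma \ref{generic} a). Hence the projection is
surjective and of degree one. It is therefore an isomorphism over the product
$Z_0\times Z_0'$ of the smooth loci.

So $g$ is a regular map $Z_0\times Z'_0\to\cV$, and $\det g\ne0$ everywhere by
Lemma \ref{finite}. Consider
\[
\rho_i=\frac{\det g}{\big(g_{21}(\mu_i)w_i+g_{22}(\mu_i)\big)^2}.
\]
The denominator has no zeros, for otherwise (\ref{join}) would make $g(\mu_i)$
singular. Thus $\rho_i$ is a regular function without zeros on
$Z_0\times Z_0'$. By Rosenlicht's lemma it is a function of $w$ times a
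function of $w'$. Therefore
\begin{equation}\label{sep}
\partial_s\partial_{s'}\log\rho_i=0
\end{equation}
on a dense subset of the rectangle, and by continuity on all of it.

{\it Step 2: a vector field with double zeros.} Let $\Phi(\omega;\mu,s,s')$ be
the M\"obius map with matrix $g=g^{t(s,s')}$, normalized as in Lemma
\ref{degrees}. Put
\[
A=\Phi_s/\Phi_\omega,\qquad Y=\partial_{s'}A.
\]
With $G_1=g_{11}\omega+g_{12}$ and $G_2=g_{21}\omega+g_{22}$ we have
\begin{equation}\label{A}
A=\frac{G_2\,\partial_sG_1-G_1\,\partial_sG_2}{\det g}.
\end{equation}
So $A$ and $Y$ are quadratic in $\omega$, with coefficients of degree at most
$2q$ in $\mu$.

The same holds for $A'=(\Phi^{-1})_{s'}/(\Phi^{-1})_\omega$ and for
$\partial_sA'$, since $\Phi^{-1}$ has the matrix ${\rm adj}\,g$. Now
$A'\circ\Phi=-\Phi_{s'}$, and hence
\[
(\partial_sA')\circ\Phi=-\Phi_{ss'}+\Phi_{s'\omega}\Phi_s/\Phi_\omega
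=-\Phi_\omega Y.
\]
Thus $g_*Y=-\partial_sA'$ also has coefficients of degree at most $2q$.

Differentiating $\Phi(w_i(s);\mu_i,s,s')=w'_i(s')$ in $s$ gives
$dw_i/ds=-A(w_i;\mu_i)$. The left--hand side does not depend on $s'$, so
$Y(w_i;\mu_i)=0$. Next, $\rho_i=\Phi_\omega(w_i;\mu_i)$, so at the point
$(w_i;\mu_i)$
\[
\partial_s\log\rho_i=\frac{\Phi_{\omega s}-\Phi_{\omega\omega}A}{\Phi_\omega}
=A_\omega.
\]
By (\ref{sep}), $Y_\omega(w_i;\mu_i)=0$. Lemma \ref{generic} b) now gives
$Y=0$. That is, $A$ does not depend on $s'$.

{\it Step 3: leading coefficients.} By (\ref{top}) and (\ref{A}), the
coefficients of $\omega^2\mu^{2q-\epsilon'}$ and of
$\omega\,\mu^{2q-\epsilon-\epsilon'}$ in $A$ are
\[
\frac{\partial_st_N}{\det g}\qquad{\rm and}\qquad
-2t_1\,\frac{\partial_st_N}{\det g}.
\]
Neither depends on $s'$. So $\partial_{s'}t_1=0$ wherever $\partial_st_N\ne0$.
\qed

\subsection{Proof of Theorem \ref{gap}}\label{end}

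Suppose that $4\le N\le n-1$. Let $\mu_i$ be the roots of $F$. For $x=M(y)$ put
$t=(x_{\beta_-},\dots,x_{\alpha_+})$. Define $w,w'\in\C^n$ by (\ref{w}) at
$\mu=\mu_i$, with $v_{\rm in}=v_{\beta_--1}$ and $v_{\rm out}=v_{\alpha_+}$.
Then $g^t$ joins $w$ to $w'$.

By (\ref{tau}), the map $x\mapsto(t,\sigma_{\beta_--1})\in\R^{N+n}$ is open.
The vector $w$ is obtained from the state by an invertible complex affine map.
Since $M(\cD)$ has interior points, the pairs $(t,w)$ that occur are Zariski
dense in $\C^{N+n}$. So there is $y^0\in\cD$ with $(t,w)\in\cP^0$. The
functions
\begin{equation}\label{two}
\frac{\partial M_{\alpha_+}}{\partial y_\alpha},\qquad
\frac{\partial M_{\beta_-}}{\partial y_\beta}
\end{equation}
are analytic in finitely many variables on a convex domain, and are not
identically zero. After a small change of finitely many coordinates of $y^0$,
we may assume that both are nonzero at $y^0$.

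Put $y=y^0+se_\alpha+s'e_\beta$ for small $s,s'$, where $e_\alpha,e_\beta$ are
coordinate vectors. The letters $x_l$ with $l<\beta_-$ do not depend on $s'$,
so $w=w(s)$. A change of $s$ affects no letter $x_l$ with $l>\alpha_+$. It
affects only finitely many letters of $\wx$, because $\wM$ is local. By Theorem
\ref{state} it does not affect $\sigma_{\alpha_+}$, so $w'=w'(s')$.

Theorem \ref{product} now says that the product of the two functions
(\ref{two}) vanishes at $y^0$. This is a contradiction. \qed

This completes the proof of Theorem \ref{main}.

\section{Hamiltonian properties}\label{ham}

Let $\{\cdot,\cdot\}_1$, $\{\cdot,\cdot\}_2$, $\{\cdot,\cdot\}_3$ be the
linear, quadratic and cubic Toda brackets of \cite[Sect.~8.1]{S1}. To a
polynomial $\kappa(\mu)=\kappa_1+\kappa_2\mu+\kappa_3\mu^2$ we attach the
bracket $\{\cdot,\cdot\}_\kappa=\sum_i\kappa_i\{\cdot,\cdot\}_i$. The
coefficients may depend on $h$. We need only the nonzero brackets with $b_k$:
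\begin{equation}\label{br}
\begin{aligned}
\{b_k,a_k\}_\kappa&=-a_k\big(\kappa(b_k)+\kappa_3a_k\big),\\
\{b_k,b_{k+1}\}_\kappa&=-a_k\big(\kappa_2+\kappa_3(b_k+b_{k+1})\big),\\
\{b_k,a_{k+1}\}_\kappa&=-\kappa_3a_ka_{k+1},\\
\{b_k,a_{k-1}\}_\kappa&=a_{k-1}\big(\kappa(b_k)+\kappa_3a_{k-1}\big),\\
\{b_k,b_{k-1}\}_\kappa&=a_{k-1}\big(\kappa_2+\kappa_3(b_k+b_{k-1})\big),\\
\{b_k,a_{k-2}\}_\kappa&=\kappa_3a_{k-1}a_{k-2}.
\end{aligned}
\end{equation}
A bracket on $\cD$ is {\it local} if $\{y_\alpha,y_\beta\}=0$ whenever
$|\alpha-\beta|$ exceeds a fixed bound.

\begin{theorem}\label{poisson}
Let $M$ and $\dTL\circ M$ be local. Suppose that $M$ is a Poisson map from a
local bracket on $\cD$ to $\{\cdot,\cdot\}_\kappa$. Then $F$ divides $\kappa$.
In particular, $\kappa=0$ if $n\ge3$.
\end{theorem}

\rem Local pull--backs were found in \cite{S1} for $\kappa=F$ and
$\kappa=\mu F$ when $f=\mu$, and for $\kappa=F$ when $f=\mu^2$. The theorem
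explains these combinations and shows that they span all the possible ones.

\medskip
\pf Fix $k$, a root $\mu$ of $F$ and a large $j$, and put $V=v_j(\mu)$. At any
point of $\cD$, the Hamiltonian vector field of $b_k\circ M$ has finitely many
nonzero components. A displacement in its direction changes only finitely many
letters of $x$ and $\wx$. By Theorem \ref{state} it does not change $V$. Hence
$\{b_k,V\}_\kappa=0$ on $M(\cD)$.

We now compute this bracket. Put $u=v_{2k-1}$ and $\bar u=v_{2k-2}$, so that
$u+\bar u=\mu-b_k$. With the later letters fixed, $V$ is a M\"obius function of
$u$. Let $\rho\ne0$ be its derivative. The chain rule applied to (\ref{v})
gives
\begin{gather*}
a_k\frac{\partial V}{\partial a_k}=-\rho u,\qquad
a_k\frac{\partial V}{\partial b_{k+1}}=-\rho u^2,\\
a_ka_{k+1}\frac{\partial V}{\partial a_{k+1}}
=-\rho\big((\mu-b_{k+1})u^2-a_ku\big),\\
a_{k-1}\frac{\partial V}{\partial a_{k-1}}=-\rho\bar u,\qquad
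a_{k-1}\frac{\partial V}{\partial b_{k-1}}=-\rho\bar u^2,\\
a_{k-1}a_{k-2}\frac{\partial V}{\partial a_{k-2}}
=-\rho\big((\mu-b_{k-1})\bar u^2-a_{k-1}\bar u\big).
\end{gather*}
With (\ref{br}) we obtain
\begin{align*}
\{b_k,V\}_\kappa
&=\rho\,(u-\bar u)\Big(\kappa(b_k)+(u+\bar u)\big(\kappa_2+\kappa_3(b_k+\mu)\big)\Big)\\
&=\rho\,(u-\bar u)\,\kappa(\mu).
\end{align*}
Since $|u|\ge6R$ and $|\bar u|\le1/4$, it follows that $\kappa(\mu)=0$. The
roots of $F$ are simple, so $F$ divides $\kappa$. \qed

The next statement was conjectured in \cite[Sect.~11.4]{S1}. It concerns the
localizing change for the discretization dVL2 of the second Volterra flow,
\begin{equation}\label{VL2}
u_l=\frac{y_l\,(1+hy_{l-1}^2)}{(1-hy_ly_{l-1})(1-hy_{l-1}y_{l-2})},
\end{equation}
where the $u_l$ are the Volterra variables.

\begin{corollary}
No nonzero linear combination of the quadratic and cubic Volterra brackets has
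a local pull--back under (\ref{VL2}).
\end{corollary}
\pf We use two results of \cite[Sects.~11.4, 14.6, 14.8]{S1}. First, the
composition of (\ref{VL2}) with dVL2 is local. Second, the map
\[
a_k=u_{2k-1}u_{2k},\qquad b_k=u_{2k-1}+u_{2k-2}
\]
intertwines dVL2 with $\dTL$ for $f=\mu^2$, and sends the two Volterra brackets
to $\{\cdot,\cdot\}_2$ and $\{\cdot,\cdot\}_3$.

Apply Theorem \ref{poisson} to the composition of this map with (\ref{VL2}), on
a ball of positive sequences $y$. We find that $1+h\mu^2$ divides
$\kappa_2\mu+\kappa_3\mu^2$. Hence $\kappa_2=\kappa_3=0$. \qed

\section{Conclusion}

For the Toda hierarchy, localization is governed by the values of one continued
fraction at the $n$ roots of $F$. Truncating the lattice without changing these
values gives the localizing variables. The values are local in the pair
$(x,\wx)$, which is why the continuous flows stay local. They can be made local
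in $p$--periodic free variables exactly when $n\le2p+3$. So the conjecture of
\cite{S1} is true in its weak reading. In the translation invariant form
(\ref{strong}), shared by all its examples, it holds up to the fifth flow and
fails from the sixth on.

Several questions remain. Our changes for $n=4,5$ are algebraic, and we have
not decided whether rational ones of the form $y+O(h)$ exist. The nonexistence
theorem uses analyticity and does not cover maps that are merely smooth.
Theorem \ref{poisson} concerns only the span of the three classical brackets.
Finally, we have not determined the corresponding thresholds for Lax matrices
with more than three diagonals.

\end{document}
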